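\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\newcommand{\su}{\mathrm{SU}_2}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\title{Summation by parts and semi-classical limits\\ of pairings of TQFT vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Detcherry computed the large level asymptotics of the pairings between the bases of a TQFT space $V_r(\Sigma)$ given by two pants decompositions. We give an elementary proof of his formula, with the same remainder, valid whenever the two Lagrangian tori involved are transverse. The pairings satisfy recurrence relations, which we sum by parts against exponentials of quadratic polynomials. This leaves a scalar differential equation, and the formula follows by Fourier inversion. No Toeplitz operators or microlocal calculus are needed.
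\end{abstract}

\section{Introduction}

Witten's description of the Jones polynomial by a path integral \cite{Wit89} led to the topological quantum field theories (TQFT) of Reshetikhin and Turaev \cite{RT91}. We work with the skein model of the $\su$ theory, due to Blanchet, Habegger, Masbaum and Vogel \cite{BHMV}. At each level $r$, a closed oriented surface $\Sigma$ of genus $g\geq2$ has a Hermitian space $V_r(\Sigma)$, on which simple closed curves act by self-adjoint operators $T_r^\gamma$. Two pants decompositions give two orthonormal bases $(\varphi_\alpha)$ and $(\psi_\beta)$. The pairings $\langle\varphi_\alpha,\psi_\beta\rangle$ include the matrix coefficients of the quantum representations of the mapping class group.

The two decompositions also give two families of Lagrangian tori $\Lambda_x$ and $\Lambda'_y$ in the moduli space $\M(\Sigma)$ of $\su$-representations. They are the level sets of the trace functions $\mu_i$, respectively $\mu'_j$, of the pants curves. Put $n=3g-3$, $x=\alpha/r$ and $y=\beta/r$. The main theorem of Detcherry \cite[Theorem 5.1]{Det14} states that, for generic $(x,y)$,
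$$\langle\varphi_\alpha,\psi_\beta\rangle=u_r\Big(\frac r{2\pi}\Big)^{-\frac n2}\frac1{\sqrt{\Vol(\Lambda_x)\Vol(\Lambda'_y)}}\sum_{z\in\Lambda_x\cap\Lambda'_y}\frac{e^{ir\eta(z)}\,i^{m(z)}}{|\det(\{\mu_i,\mu'_j\})(z)|^{\frac12}}+O(r^{-\frac n2-1}).$$
Here $|u_r|=1$, while $e^{i\eta(z)}$ and $m(z)$ are the prequantum holonomy and the Maslov index of a loop drawn on the two tori. As in \cite{Det14}, all pants decompositions are assumed to have planar dual graphs. The aim of this paper is a simpler proof of this formula, which is Theorem \ref{main} below.

\medskip
The proof in \cite{Det14} follows the Toeplitz approach to TQFT, which was introduced by Andersen \cite{And06} and carried out in skein theory by March\'e and Paul \cite{MP15} for the one-holed torus and the four-holed sphere. It embeds $V_r(\Sigma)$ in a space of holomorphic sections, estimates a Bergman kernel, and shows that curve operators are Toeplitz operators. It then adapts to a non-compact manifold the results of Charles \cite{Cha03,Cha06} on the existence, uniqueness and pairings of Lagrangian quasimodes, where uniqueness rests on Fourier integral operators. The same results of Charles underlie the later theorem of Ioos on Gelfand--Zetlin bases \cite{Ioo24}. Formulas of this shape for general integrable systems are discussed by Reshetikhin \cite{Res18}.

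We start from the same input as \cite{Det14}, namely the earlier computation of the matrices of curve operators in \cite{Det16}, and use no result proved in \cite{Det14}. We regard the pairing as a single function of $(\alpha,\beta)$. The identities
$$\langle T_r^\gamma\varphi_\alpha,\psi_\beta\rangle=\langle\varphi_\alpha,T_r^\gamma\psi_\beta\rangle$$
are recurrence relations for this function, and they contain no eigenvalue parameter. Let $w$ be its sum against the exponential of a quadratic polynomial. There are three steps.
\begin{itemize}
\item[-] Summation by parts gives a first order differential equation for $w$ as the polynomial varies. This determines $w$ up to a constant.
\item[-] Parseval's identity gives the modulus of the constant.
\item[-] Fourier inversion recovers the pairing from $w$.
\end{itemize}
Beyond Taylor's formula and Fourier series, the only analytic tool is one application of stationary phase, with a real non-degenerate phase. The argument needs no genericity other than transversality. It also covers a genus $2$ case in which a codimension estimate of \cite{Det14} fails (see Section \ref{sec:overlap}).

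\medskip
Several of the ideas have a long history. Recurrences in one variable were used for the asymptotics of $6j$-symbols by Schulten and Gordon \cite{SG75}, and for quantum $6j$-symbols by Taylor and Woodward \cite{TW05}. Attaching a kernel to the graph of a symplectic map is the point of view of H\"ormander \cite{Hor71}, which Charles \cite{Cha10} applied to the geometric model of quantum representations. The computation in Proposition \ref{transport} is modelled on the propagation of Gaussian wave packets \cite{Hag80,Lit86}. Reading the Maslov index from a non-vanishing complex determinant goes back to Arnold \cite{Arn67}.

Like \cite{Det14}, we only treat colorings that stay away from the boundary of the moment polytopes. The trivial colorings, which are those relevant to Witten's asymptotic conjecture, are not covered.

\section{Overview of the moduli space $\M(\Sigma)$}

\subsection{Pants decompositions and action-angle coordinates}\label{sec:moduli}

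We recall standard facts from \cite{Gol86,JW92,Mar10}. The space $\M(\Sigma)=\mathrm{Hom}(\pi_1\Sigma,\su)/\su$ is compact and semi-algebraic. Its irreducible part $\M^{irr}$ is a manifold of dimension $2n$. It has a symplectic form $\omega$, normalized as in \cite{Det16}, and we put $\nu=\omega^n/n!$. The trace functions $f_\gamma(\rho)=-\tr\rho(\gamma)$ of simple closed curves generate the algebra of invariant polynomials (see \cite{Bul97}). Hence they separate points, and their differentials span each cotangent space of $\M^{irr}$.

Let $\mathcal C=(C_1,\dots,C_n)$ be a pants decomposition. Define $x_e\in[0,1]$ by $\mu_e=f_{C_e}=-2\cos\pi x_e$. The image of $x:\M(\Sigma)\to\R^n$ is the polytope $P$ given by the following conditions: for each pair of pants, with boundary labels $e_1,e_2,e_3$, the numbers $x_{e_1},x_{e_2},x_{e_3}$ satisfy the triangle inequalities and have sum at most $2$. These three numbers determine the representation of the pair of pants up to conjugation. It is abelian exactly when one of the inequalities is an equality.

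Let $\Gamma\subset\R^n$ be the lattice generated by the basis vectors $u_e$ and by the vectors $\frac12(u_{e_1}+u_{e_2}+u_{e_3})$ associated to the pants. Let $\T=\R^n/2\pi\Gamma$, with Lebesgue volume $|\T|$. The open set $U=x^{-1}(\mathring P)\subset\M^{irr}$ has action-angle parametrizations, that is, diffeomorphisms
$$\mathring P\times\T\to U,\quad(x,\theta)\mapsto\rho_{x,\theta},\qquad\text{with}\quad\omega=\sum_e dx_e\wedge d\theta_e.$$
The fiber over $x\in\mathring P$ is the Lagrangian torus $\Lambda_x$. For a second decomposition $\mathcal D$ we write $y$ and $Q$ in place of $x$ and $P$, and put primes on all other objects.

\subsection{Prequantization and half-form bundles}\label{sec:bundles}

The prequantization bundle $L$ over $U$ has a unit frame $s$ with $\nabla s=-i\,(x\cdot d\theta)\,s$. Its curvature is $\omega/i$.

Let $J$ be an almost complex structure compatible with $\omega$. At each point of $U$ there is a unique matrix $\tau$ such that the components of $d\theta-\tau\,dx$ have type $(0,1)$. It is symmetric, $\im\tau<0$, and
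\begin{equation}\label{JT}
J\,T\Lambda_x=\{d\theta=(\re\tau)\,dx\},
\end{equation}
because these components are real on $T\Lambda_x$, hence imaginary on $J\,T\Lambda_x$. The $(n,0)$-form that restricts to $d\theta_1\wedge\dots\wedge d\theta_n$ on the tori is $\Omega=\bigwedge_e(d\theta-\bar\tau\,dx)_e$. The Hermitian product of $(n,0)$-forms is given by $(\Omega_1,\Omega_2)\,\nu=i^{n^2}\Omega_1\wedge\overline{\Omega_2}$.

For $\ell$ in $\Gamma$, $\Gamma'$ or $\Gamma\times\Gamma'$, put $\varepsilon(\ell)=\exp(2\pi i\sum_j\ell_j)=\pm1$. The half-form bundle $\delta$ over $U$ is generated by a square root $\sigma$ of $\Omega$ that is multiplied by $\varepsilon(\ell)$ when $2\pi\ell$ is added to $\theta$. These $L$ and $\delta$ are the bundles of \cite[Section 3.2]{Det14}. We need them only to name the phases in the final formula.

\section{TQFT and recurrence relations}

\subsection{TQFT spaces and curve operators}

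The Hermitian product of $V_r(\Sigma)$ is linear in its first variable. The orthonormal basis $(\varphi_\alpha)$ of \cite{BHMV} associated to $\mathcal C$ is indexed by the set of $r$-admissible colorings
$$I_r=r\mathring P\cap\big((1,\dots,1)+\Gamma^*\big),\qquad\Gamma^*=\{k\in\R^n:k\cdot\Gamma\subset\Z\}.$$
It satisfies $T_r^{C_e}\varphi_\alpha=-2\cos(\pi\alpha_e/r)\varphi_\alpha$. The basis associated to $\mathcal D$ is $(\psi_\beta)_{\beta\in I'_r}$.

We set $h=1/r$. All estimates are for large $r$ and are locally uniform in the continuous variables. For a function of such variables, $O(h^j)$ means $h^j$ times a smooth function whose derivatives of each order are bounded independently of $r$.

\begin{theo}[{\cite[Theorems 1.1 and 1.3]{Det16}}]\label{curve}
Suppose that $\mathcal C$ has a planar dual graph. There is an action-angle parametrization of $U$ with the following property. For each simple closed curve $\gamma$ there are finitely many functions $F_k(x,h)$, $k\in\Gamma^*$, smooth near $\mathring P\times\{0\}$ in $\mathring P\times[0,1]$, such that for $\alpha/r$ in a compact subset of $\mathring P$ and $r$ large
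$$T_r^\gamma\varphi_\alpha=\sum_kF_k(\alpha/r,h)\,\varphi_{\alpha+k},\qquad F_k(x,h)=f_k(x+hk/2)+O(h^2),$$
where $f_\gamma(\rho_{x,\theta})=\sum_kf_k(x)e^{ik\cdot\theta}$.
\end{theo}

In \cite{Det16} the expansion is written as $\sum_kF_ke^{ik\cdot\theta}=f_\gamma+\frac h{2i}\sum_e\partial_{x_e}\partial_{\theta_e}f_\gamma+\cdots$; we have taken Fourier coefficients. We fix such parametrizations for $\mathcal C$ and $\mathcal D$.

\subsection{Summation by parts}

Write $\xi=(x,y)\in\mathring P\times\mathring Q$ and $\vartheta=(\vartheta_1,\vartheta_2)\in\T\times\T'$. At the lattice points $\xi=(\alpha/r,\beta/r)$ put
$$K(\xi)=\langle\varphi_\alpha,\psi_\beta\rangle,\qquad\text{so that }|K|\leq1.$$
Let $\mathcal P$ be the real vector space spanned by the functions
$$p(\xi,\vartheta)=f_\gamma(\rho_{x,\vartheta_1})-f_\gamma(\rho'_{y,-\vartheta_2}).$$
Expand both sides of $\langle T_r^\gamma\varphi_\alpha,\psi_\beta\rangle=\langle\varphi_\alpha,T_r^\gamma\psi_\beta\rangle$ by Theorem \ref{curve}. Since $f_\gamma$ is real, each $p=\sum_kp_k(\xi)e^{ik\cdot\vartheta}$ in $\mathcal P$ gives a recurrence with finitely many terms,
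\begin{equation}\label{rec}
\sum_kc_k(\xi,h)\,K(\xi+hk)=0,\qquad c_k(\xi,h)=p_k(\xi+hk/2)+O(h^2).
\end{equation}

An \emph{amplitude} is a function $a(\xi)=O(1)$ supported in a compact subset of $\mathring P\times\mathring Q$ independent of $r$. It may depend on parameters. Given a polynomial $\phi$ of degree at most $2$ with $\im\phi\leq0$ on $\R^{2n}$, we consider the lattice sum
$$[a]=[a]_\phi=\sum_\xi K(\xi)\,a(\xi)\,e^{-ir\phi(\xi)}.$$
Clearly $|[a]|\leq Cr^{2n}$. The sign $\equiv$ denotes equality up to an error bounded by $Ch^M$, where $M$ can be made as large as we like. The $O$-terms in such a relation may depend on $M$. We never differentiate these relations.

For $p\in\mathcal P$, with subscripts $\xi,\vartheta$ denoting derivatives, put
$$q(\xi)=p(\xi,\nabla\phi(\xi)),\qquad Y(\xi)=p_\vartheta(\xi,\nabla\phi(\xi)).$$
This makes sense for complex $\phi$, as $p$ is a trigonometric polynomial in $\vartheta$.

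\begin{lemma}\label{parts}
\emph{(a)} For each amplitude $a$ we have $[qa]=-ih[Ra]$, where
$$Ra=Y\cdot\nabla a+\tfrac12(\dv Y)\,a+O(h)$$
is an amplitude supported within distance $Ch$ of $\supp a$.

\emph{(b)} If $a$ is supported in a fixed compact set on which the functions $q$, for $p\in\mathcal P$, have no common zero, then $[a]\equiv0$.
\end{lemma}

\begin{proof}
(a) Multiply \eqref{rec} by $ae^{-ir\phi}$, sum over $\xi$, and replace $\xi$ by $\xi-hk$ in the $k$-th term. Since $\phi$ is quadratic, $r(\phi(\xi)-\phi(\xi-hk))=k\cdot\nabla\phi(\xi-hk/2)$. With $q_k=p_ke^{ik\cdot\nabla\phi}$ we obtain
$$\Big[\sum_kq_k(\xi-hk/2)\,a(\xi-hk)+O(h^2)\Big]=0.$$
Now apply Taylor's formula, using $\sum q_k=q$ and $\sum kq_k=-iY$.

(b) Choose finitely many of the functions $q$, say $q^j$, with no common zero near the compact set. Then $a=\sum q^ja_j$ with $a_j=a\,\overline{q^j}/\sum_l|q^l|^2$. By (a), $[a]=h[\tilde a]$ for an amplitude $\tilde a$ of the same kind. Repeat this $M+2n$ times.
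\end{proof}

\section{The intersection of two action-angle charts}\label{sec:overlap}

Let $X=U\cap U'$. For $z=\rho_{x,\theta}=\rho'_{y,\theta'}$ in $X$, put $\xi_z=(x,y)$ and $\vartheta_z=(\theta,-\theta')$. The map $z\mapsto(\xi_z,\vartheta_z)$ embeds $X$ as a Lagrangian submanifold for $\sum d\xi_j\wedge d\vartheta_j$. Because trace functions separate points, \emph{$X$ is the common zero set of $\mathcal P$}.

For the generator $p$ of $\mathcal P$ associated to $\gamma$, the Hamiltonian field $(\dot\xi,\dot\vartheta)=(p_\vartheta,-p_\xi)$ is, along $X$, the Hamiltonian field of $f_\gamma$ written in both charts. So \emph{the Hamiltonian fields of $\mathcal P$ are tangent to $X$, span its tangent spaces, and preserve $\nu$}.

The map $z\mapsto\xi_z$ from $X$ to $\mathring P\times\mathring Q$ is proper, and its fibers are the sets $\Lambda_x\cap\Lambda'_y$. Its regular values are the pairs $(x,y)$ for which the two tori are transverse. They form an open set $W$, which is dense by Sard's theorem.

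For a complex symmetric $2n\times2n$ matrix $B$ with $\im B\leq0$, define $\Delta(z,B)$ by
$$\Delta(z,B)\,\nu=i^{n^2}\bigwedge_{j=1}^{2n}(d\vartheta-B\,d\xi)_j\quad\text{on }T_zX,$$
and let $\mathcal Z$ be the set of such pairs $(z,B)$ with $\Delta(z,B)\neq0$. It contains every pair with $\im B<0$. Indeed, a complex tangent vector of the form $(v,Bv)$ is symplectically orthogonal to its conjugate, which gives $\bar v\cdot(\im B)v=0$ and so $v=0$. Thus the fibers of $\mathcal Z\to X$ are star-shaped about $-i\,\mathrm{Id}$. Each fiber also contains all but finitely many real scalar matrices $b$, since $\Delta(z,b)$ is a nonzero polynomial in $b$. Finally, a compatible complex structure $J$ at $z$ gives an element of the fiber:
\begin{equation}\label{BJ}
B_J=\mathrm{diag}(\tau,-\bar\tau'),\qquad\Delta(z,B_J)=(\Omega',\Omega).
\end{equation}

We call a pants decomposition \emph{exceptional} if $g=2$ and one of its curves separates $\Sigma$.

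\begin{proposition}\label{connected}
If $\mathcal C$ is not exceptional, then $\M^{irr}\setminus U$ has codimension at least $2$. Hence $X$ is connected unless both $\mathcal C$ and $\mathcal D$ are exceptional.
\end{proposition}

\begin{proof}
Fix $x\in\partial P$. Let $Z_v$ be the centralizer of the corresponding representation of the pair of pants $v$, and $Z_e$ that of the holonomy of $C_e$. The ways of gluing these representations are parametrized by $\prod Z_e$. The fiber over $x$ is the quotient by $\prod Z_v$, which acts with finite stabilizers on irreducible gluings. So the irreducible part of the fiber has dimension at most $\sum\dim Z_e-\sum\dim Z_v$.

If no $x_e$ is $0$ or $1$, every $Z_e$ is a circle and some $Z_v$ is infinite, so the bound is at most $n-1$. These fibers fill a set of dimension at most $2n-2$.

If $k\geq1$ of the $x_e$ are $0$ or $1$, then $\sum\dim Z_e=n+2k$. A pair of pants with one central boundary holonomy is abelian, and with two it is central. So $\dim Z_v$ is at least the number of central boundary holonomies of $v$. Thus $\sum\dim Z_v\geq2k$, and the bound is at most $n$. Moreover, in a pair of pants with labels $e,e_1,e_2$, the equation $x_e=0$ forces $x_{e_1}=x_{e_2}$, and $x_e=1$ forces $x_{e_1}+x_{e_2}=1$. This gives a second independent equation unless $e_1=e_2$ on both sides of $C_e$, which is the exceptional case. So these fibers also fill a set of dimension at most $2n-2$.

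Removing a closed semi-algebraic set of codimension at least $2$ does not disconnect the manifold $U'$, and the roles of $\mathcal C$ and $\mathcal D$ are symmetric.
\end{proof}

The exception is necessary, although it does not appear in \cite[Lemma 4.2]{Det14}. In genus $2$, the representations that are trivial on a separating curve are those of $\Z^2*\Z^2$. Their classes form a set of dimension $4+4-3=5$.

\section{Pairings of eigenvectors of curve operators}

\subsection{Sums with a quadratic phase}

In this subsection we work on the universal cover of each component of $X$. There we choose a continuous lift $\vartheta_z\in\R^{2n}$, a primitive $A$ of the closed form $\xi\cdot d\vartheta$, and a continuous square root $\Delta^{1/2}$ on $\mathcal Z$. For $(z,B)\in\mathcal Z$ we use the phase
$$\phi_{z,B}(\xi)=\vartheta_z\cdot\xi+\tfrac12(\xi-\xi_z)\cdot B(\xi-\xi_z).$$

Choose $p^1,\dots,p^{2n}\in\mathcal P$ whose Hamiltonian fields form a basis of $T_zX$. Let $\Xi$ and $\Theta$ be the matrices whose columns are the $\xi$- and $\vartheta$-components of this basis, and put
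$$N=\Theta-B\,\Xi.$$
The matrix $N$ is invertible because $\Delta\neq0$. Since $X$ is Lagrangian, $N^{\mathsf T}\Xi$ is symmetric, and hence so is $\Xi N^{-1}$.

The functions $q^j$ vanish at $\xi_z$, and their gradients there are the columns of $-N$. By Taylor's formula, the vector $(q^j)$ equals $H(\xi)(\xi-\xi_z)$, where the smooth matrix $H$ is invertible on a small ball $V$ around $\xi_z$. Consequently \emph{every amplitude supported in $V$ and vanishing at $\xi_z$ can be written $\sum q^ja_j$}, with amplitudes $a_j$ supported in $V$. Take $\chi\in C_c^\infty(V)$ equal to $1$ near $\xi_z$, and set
$$w(z,B)=[\chi]_{\phi_{z,B}}.$$
The same $p^j$, $V$ and $\chi$ serve for all nearby $(z,B)$, and the $a_j$ depend smoothly on $(z,B)$. By Lemma \ref{parts}(b), $w$ is independent of $\chi$ up to $\equiv$.

\begin{lemma}\label{local}
Let $a$ be an amplitude supported in $V$, and let $\phi=\phi_{z,B}$.

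\emph{(a)} We have $[a]\equiv(a(\xi_z)+O(h))\,w$.

\emph{(b)} If $a$ and $\nabla a$ vanish at $\xi_z$, then $[a]\equiv\big(\frac{ih}2\tr(a''(\xi_z)\,\Xi N^{-1})+O(h^2)\big)w$.
\end{lemma}

\begin{proof}
(a) Write $a-a(\xi_z)\chi=\sum q^ja_j$. Lemma \ref{parts}(a) gives $[a]=a(\xi_z)w+h[\tilde a]$ for an amplitude $\tilde a$ supported in $V$. Repeat this $M+2n$ times.

(b) Write $a=\sum q^ja_j$. The gradients of the $q^j$ are independent, so $a_j(\xi_z)=0$. Let $G$ be the matrix with columns $\nabla a_j(\xi_z)$. The vectors $Y^j(\xi_z)$ are the columns of $\Xi$, so Lemma \ref{parts}(a) and part (a) give
$$[a]\equiv\big(-ih\tr(G^{\mathsf T}\Xi)+O(h^2)\big)w.$$
On the other hand $a''(\xi_z)=-NG^{\mathsf T}-GN^{\mathsf T}$. As $\Xi N^{-1}$ is symmetric, $\tr(a''\,\Xi N^{-1})=-2\tr(G^{\mathsf T}\Xi)$.
\end{proof}

\begin{proposition}\label{transport}
For each component of $X$ there is a sequence of constants $\lambda_r$ such that, over this component,
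\begin{equation}\label{w}
w(z,B)\equiv\lambda_r\,(1+O(h))\,e^{-irA(z)}\,\Delta(z,B)^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
We differentiate along a path in $\mathcal Z$, keeping $\chi$ locally fixed. At a given time, let $p$ be the linear combination of the $p^j$ whose Hamiltonian field at $z$ is $\dot z$. Then $\nabla q(\xi_z)=-(\dot\vartheta_z-B\dot\xi_z)$, while
$$\dot\phi=\dot A+(\dot\vartheta_z-B\dot\xi_z)\cdot(\xi-\xi_z)+\tfrac12(\xi-\xi_z)\cdot\dot B(\xi-\xi_z).$$
So $a=\dot\phi-\dot A+q$ vanishes at $\xi_z$ together with its gradient, and has Hessian $\dot B+q''$ there. We have
$$\dot w=-ir[\dot\phi\chi]=-ir\big(\dot Aw+[a\chi]-[q\chi]\big).$$
Apply Lemma \ref{local}(b) to $[a\chi]$, and Lemmas \ref{parts}(a) and \ref{local}(a) to $[q\chi]$. With $q''$ and $\dv Y$ evaluated at $\xi_z$, we get
\begin{equation}\label{ode}
\dot w\equiv\Big(-ir\dot A+\tfrac12\tr\big((\dot B+q'')\,\Xi N^{-1}\big)+\tfrac12\dv Y+O(h)\Big)w.
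\end{equation}

Next we compute $\dot\Delta$. It depends only on $(\dot z,\dot B)$, so we may move $z$ and the basis $(\Xi,\Theta)$ by the flow of $p$:
$$\dot\Xi=p_{\vartheta\xi}\Xi+p_{\vartheta\vartheta}\Theta,\qquad\dot\Theta=-p_{\xi\xi}\Xi-p_{\xi\vartheta}\Theta.$$
Substituting $\Theta=N+B\Xi$ and $q''=p_{\xi\xi}+p_{\xi\vartheta}B+Bp_{\vartheta\xi}+Bp_{\vartheta\vartheta}B$ gives
$$\dot N=-(\dot B+q'')\,\Xi-(p_{\xi\vartheta}+Bp_{\vartheta\vartheta})N.$$
The flow preserves $\nu$, so along it $\Delta$ is a constant multiple of $\det N$. Since $\tr(p_{\xi\vartheta}+Bp_{\vartheta\vartheta})=\dv Y$, we find
$$\dot\Delta/\Delta=\tr(\dot NN^{-1})=-\tr\big((\dot B+q'')\,\Xi N^{-1}\big)-\dv Y.$$
Thus \eqref{ode} says that $\lambda=w\,e^{irA}\Delta^{1/2}$ satisfies $\dot\lambda\equiv O(h)\lambda$. Integrate this linear equation from a base point, and let $\lambda_r$ be the initial value. Locally the paths can be chosen to depend smoothly on their endpoint, so the resulting factor $\exp\int O(h)$ is $1+O(h)$ with all its derivatives.
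\end{proof}

For a real scalar $B=b$, these sums are Fourier series. Put
$$\phi_\zeta(\xi)=\zeta\cdot\xi+\tfrac b2|\xi|^2\quad(\zeta\in\R^{2n}),\qquad\zeta_z=\vartheta_z-b\,\xi_z.$$
The Jacobian of $z\mapsto\zeta_z$ with respect to $\nu$ has modulus $|\Delta(z,b)|$. For the phase $\phi_\zeta$, the common zeros of the functions $q$ are the points $\xi_z$ with $\zeta_z=\zeta$ in $\T\times\T'$. Also $\phi_{\zeta_z}=\phi_{z,b}-\frac b2|\xi_z|^2$.

Let $a\in C_c^\infty(\mathring P\times\mathring Q)$, and suppose that $\Delta(z,b)\neq0$ at those common zeros that lie in $\supp a$. They are then finite in number. A partition of unity, Lemmas \ref{parts}(b) and \ref{local}(a), and \eqref{w} give
\begin{equation}\label{fourier}
[a]_{\phi_\zeta}\equiv\sum_{z:\ \zeta_z=\zeta}\lambda_r\,\big(a(\xi_z)+O(h)\big)\,\Delta(z,b)^{-1/2}\,e^{ir(\frac b2|\xi_z|^2-A(z))},
\end{equation}
locally uniformly in $\zeta$. The $O(h)$ is a function of $z$ that vanishes unless $\xi_z$ is close to $\supp a$. If the lifts differ, say $\zeta=\zeta_z+2\pi\ell$, the term of $z$ carries the sign $\varepsilon(\ell)$. This is because
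\begin{equation}\label{parity}
e^{2\pi ir\,\ell\cdot\xi}=\varepsilon(\ell)\qquad\text{for every lattice point $\xi$ and every $\ell\in\Gamma\times\Gamma'$.}
\end{equation}

\begin{proposition}\label{norm}
On each component of $X$ we have $|\lambda_r|^2=(r/2\pi)^n\,|\T|\,|\T'|\,(1+O(h))$.
\end{proposition}

\begin{proof}
Fix a point of the component and a real $b$ with $\Delta\neq0$ at that point. Write $\zeta=(\zeta_1,\zeta_2)$. The functions $y$ and $\zeta_2=-\theta'-by$ are local coordinates on $U'$ in which $|\nu|$ is Lebesgue measure. Take a neighborhood $\mathcal N=\{y\in E,\ \zeta_2\in F\}$ of our point, where $E$ and $F$ are closed balls. We take it so small that $\mathcal N\subset X$ and $z\mapsto\zeta_z$ is an embedding near $\mathcal N$. Choose real functions $a_1\in C_c^\infty(\mathring P)$, equal to $1$ near $x(\mathcal N)$, and $a_2\in C_c^\infty(\mathring E)$, nonzero. For $\zeta_2\in F$ put
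$$v=\sum_\beta a_2(y)\,e^{ir(\zeta_2\cdot y+\frac b2|y|^2)}\,\psi_\beta\qquad(y=\beta/r).$$
We compute its norm in both bases. In the basis $(\psi_\beta)$ we get a Riemann sum:
$$\|v\|^2=(r/2\pi)^n\,|\T'|\Big(\int a_2^2+O(h)\Big).$$

For the other basis, we first show that $\langle\varphi_\alpha,v\rangle\equiv0$ uniformly over those $x=\alpha/r$ with $a_1(x)\neq1$, including those near $\partial P$. The vector $\varphi_\alpha$ is an exact eigenvector of each $T_r^{C_e}$. So $y\mapsto K(x,y)$ satisfies recurrences of the form \eqref{rec} in $y$ alone, associated to the functions $-2\cos\pi x_e-f_{C_e}(\rho'_{y,-\vartheta_2})$. A common zero with $y\in E$ and $\vartheta_2=\zeta_2+by$ would mean that $x\in x(\mathcal N)$. So the proof of Lemma \ref{parts} applies in the variable $y$, with the parameter $x$ in a compact subset of $P\setminus x(\mathcal N)$, and gives the claim.

Parseval's identity in the variable $\alpha$ now gives, with $a(\xi)=a_1(x)a_2(y)$,
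$$\|v\|^2\equiv\sum_\alpha a_1(x)^2\,|\langle\varphi_\alpha,v\rangle|^2=\frac1{|\T|}\int_\T\big|[a]_{\phi_\zeta}\big|^2\,d\zeta_1.$$
Average over $\zeta_2\in F$. The sum \eqref{fourier} has at most one term, which comes from $\mathcal N$, and $d\zeta=|\Delta|\,|\nu|$. So the average is $|\lambda_r|^2\,|\T|^{-1}\big(\int a_2^2+O(h)\big)$, up to $\equiv$. Comparing the two values proves the proposition.
\end{proof}

\subsection{Gluing the prequantization and half-form bundles}\label{sec:glue}

\begin{proposition}\label{glue}
\emph{(a)} The function $e^{iA}$ is single-valued on $X$. The root $\Delta^{1/2}$ can be regarded as a function of $(z,B)$ and of an arbitrary lift $\vartheta_z$, multiplied by $\varepsilon(\ell)$ when $2\pi\ell$ is added to the lift.

\emph{(b)} One can choose $A$ and $\Delta^{1/2}$ so that \eqref{w} holds with the same $\lambda_r$ on all components of $X$.
\end{proposition}

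\begin{proof}
(a) Follow a loop in $X$, with $B=-i\,\mathrm{Id}$. The lift $\vartheta_z$ increases by some $2\pi\ell$, the primitive $A$ increases by some $A_0$, and $\Delta^{1/2}$ is multiplied by a sign $\varepsilon_0$. By \eqref{parity}, $w$ is multiplied by $\varepsilon(\ell)$. Propositions \ref{transport} and \ref{norm} then give $e^{irA_0}\to\varepsilon_0\,\varepsilon(\ell)$ as $r\to\infty$. The ratio of consecutive terms shows that $e^{iA_0}=1$, and so $\varepsilon_0=\varepsilon(\ell)$.

(b) By Proposition \ref{connected}, there is nothing to prove unless $g=2$ and both decompositions are exceptional. In that case take a third decomposition whose dual graph is the planar theta graph, and mark its objects with double primes. The sets $U\cap U''$ and $U''\cap U'$ are connected. Let $A_j$, $\Delta_j^{1/2}$ and $\lambda_{j,r}$, for $j=1,2$, be the data of \eqref{w} on them.

Since $U''$ is dense, each component of $X$ contains a point $z\in U''$. Choose $J$ and lifts of all the angles at $z$. With $\chi_1$ a cutoff near $x_z$, put
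$$e=\sum_\alpha\chi_1(x)\,e^{-ir(\theta_z\cdot x+\frac12(x-x_z)\cdot\tau(x-x_z))}\varphi_\alpha,$$
and define $e'$ and $e''$ in the same way in the other two bases. Then $\langle e,e'\rangle=w(z,B_J)$, and likewise for any two of the three decompositions, equal or not. By \eqref{BJ}, \eqref{w} and Proposition \ref{norm},
$$|\langle e,e''\rangle|^2=\Big(\frac r{2\pi}\Big)^n\frac{|\T|\,|\T''|}{|\Omega|\,|\Omega''|}\,(1+O(h))=\|e\|^2\|e''\|^2(1+O(h)).$$
So the component of $e$ orthogonal to $e''$ has relative size $O(h^{1/2})$, and the same holds for $e'$. Therefore
$$\langle e,e'\rangle\,\|e''\|^2=(1+O(h))\,\langle e,e''\rangle\langle e'',e'\rangle.$$
By \eqref{BJ}, $\Delta_1\Delta_2=|\Omega''|^2\Delta$. On the component of $z$, normalize $A$ and $\Delta^{1/2}$ by requiring $A=A_1+A_2$ and $|\Omega''|\,\Delta^{1/2}=\Delta_1^{1/2}\Delta_2^{1/2}$ at $(z,J)$. Then $\lambda_r$ has the argument of $\lambda_{1,r}\lambda_{2,r}$ up to $O(h)$, and its modulus is given by Proposition \ref{norm}. Neither depends on the component.
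\end{proof}

With these choices, the bundles of Section \ref{sec:bundles} extend from $U$ to $U\cup U'$ by the identifications
\begin{equation}\label{gluing}
s=e^{-iA}s',\qquad\sigma=|\Omega|\,\Delta(z,B_J)^{-1/2}\,\sigma'.
\end{equation}
The first respects the connections, since $dA=x\cdot d\theta-y\cdot d\theta'$. The second respects the squares, by \eqref{BJ}.

Let $\Lambda_x$ and $\Lambda'_y$ be transverse, and let $z_0,z$ be intersection points. Let $\gamma_{z_0,z}$ be any loop going from $z_0$ to $z$ in $\Lambda_x$ and back in $\Lambda'_y$. We denote by $e^{i\eta(z)}$ the holonomy of $L$ along it.

To define the index, choose $J$ with $J\,T\Lambda_x=T\Lambda'_y$ at the intersection points, so that $\Omega/\Omega'\in i^n\R$ there. Continue $\sigma$ from $z_0$ to $z$ along the path in $\Lambda_x$, and $\sigma'$ along the path in $\Lambda'_y$. The Maslov index $m(z)$, an integer modulo $4$, is given by
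$$(\sigma/\sigma')(z)\in i^{m(z)}\,\R_{>0}\cdot(\sigma/\sigma')(z_0).$$
It does not depend on $J$, because the possible $J$ form a connected set. This is the index of \cite[Sections 5.1 and 5.3]{Det14}, where the pairing of half-forms is defined by continuity from the position $J\,T\Lambda_x=T\Lambda'_y$.

\subsection{The formula for the pairings}

Let $\Vol(\Lambda_x)$ be the volume of $\Lambda_x$ for the $n$-form dual to the Hamiltonian fields of $\mu_1,\dots,\mu_n$, and define $\Vol(\Lambda'_y)$ in the same way. Recall that $W$ is the set of \emph{all} $(x,y)\in\mathring P\times\mathring Q$ for which the tori are transverse. So the hypothesis below is implied by Property (*) of \cite{Det14}.

\begin{theo}\label{main}
Let $\mathcal C$ and $\mathcal D$ be pants decompositions of $\Sigma$ with planar dual graphs. Let $(\alpha_r,\beta_r)\in I_r\times I'_r$ be such that $(x,y)=(\alpha_r/r,\beta_r/r)$ stays in a compact subset of $W$. Then there are complex numbers $u_r$ of modulus $1$ such that
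$$\langle\varphi_{\alpha_r},\psi_{\beta_r}\rangle=u_r\Big(\frac r{2\pi}\Big)^{-\frac n2}\frac1{\sqrt{\Vol(\Lambda_x)\Vol(\Lambda'_y)}}\sum_{z\in\Lambda_x\cap\Lambda'_y}\frac{e^{ir\eta(z)}\,i^{m(z)}}{|\det(\{\mu_i,\mu'_j\})(z)|^{\frac12}}+O(r^{-\frac n2-1}).$$
Here $\eta$ and $m$ are taken from any reference point $z_0\in\Lambda_x\cap\Lambda'_y$, and $e^{ir\eta(z)}i^{m(z)}$ does not depend on the loop $\gamma_{z_0,z}$.
\end{theo}

\begin{proof}
By compactness it is enough to treat lattice points $\xi$ near a given point of $W$. Over a small ball around that point, $X$ is a finite, possibly empty, union of disjoint graphs $\vartheta=\nabla S(\xi)$, where
$$S=\xi\cdot\vartheta-A.$$
Choose a real $b$ such that $S''-b$ is positive definite on all these sheets. Choose $a$ supported in the ball and equal to $1$ near its center. For $\xi$ near the center, Fourier inversion reads
$$K(\xi)=\frac1{|\T|\,|\T'|}\int_{\T\times\T'}[a]_{\phi_\zeta}\,e^{ir\phi_\zeta(\xi)}\,d\zeta.$$

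Insert \eqref{fourier}. On each sheet use the variable $t=\xi_z$, so that $\zeta=\nabla S(t)-bt$ and $d\zeta=\det(S''(t)-b)\,dt$. The total phase is
$$S(t)+\nabla S(t)\cdot(\xi-t)+\tfrac b2|\xi-t|^2,$$
and its gradient in $t$ is $(S''(t)-b)(\xi-t)$. The only critical point is $t=\xi$, with value $S(\xi)$ and Hessian $b-S''(\xi)<0$. Stationary phase gives, uniformly in $\xi$,
\begin{equation}\label{sum}
K(\xi)=\frac{\lambda_r}{|\T|\,|\T'|}\Big(\frac{2\pi}r\Big)^n\Big(\sum_{z\in\Lambda_x\cap\Lambda'_y}\kappa(z)\,e^{irS(z)}+O(h)\Big),\qquad\kappa(z)=\frac{\det^{1/2}\big(i(B-S'')\big)}{\Delta(z,B)^{1/2}},
\end{equation}
with $B=b$. Here $\det^{1/2}$ is the product of the principal square roots of the eigenvalues. It is continuous on the fiber of $\mathcal Z$ over $z$, where the eigenvalues are nonzero and have nonnegative real part.

\emph{The modulus.} We have $\Delta\,\nu=i^{n^2}\det(S''-B)\,d\xi_1\wedge\dots\wedge d\xi_{2n}$. So $\kappa^2$ does not depend on $B$. The fiber of $\mathcal Z$ is connected, so neither does $\kappa$. Moreover
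$$|\kappa|^{-2}=|d\xi_1\wedge\dots\wedge d\xi_{2n}/\nu|=|\det(\{x_i,y_j\})|.$$
Since $d\mu_e=2\pi\sin(\pi x_e)\,dx_e$, we have $\Vol(\Lambda_x)=|\T|/\prod_e2\pi\sin(\pi x_e)$, and similarly for $\Lambda'_y$. Hence
$$|\T|\,|\T'|\,|\det(\{x_i,y_j\})|=\Vol(\Lambda_x)\Vol(\Lambda'_y)\,|\det(\{\mu_i,\mu'_j\})|.$$
By Proposition \ref{norm}, the terms and the remainder of \eqref{sum} have the stated sizes.

\emph{The argument.} Evaluate $\kappa$ at $B=B_J$, where $J$ exchanges $T_z\Lambda_x$ and $T_z\Lambda'_y$. From $\vartheta=\nabla S$ we get
$$T_z\Lambda'_y=\{d\theta=S_{xx}\,dx\},\qquad T_z\Lambda_x=\{-d\theta'=S_{yy}\,dy\}.$$
By \eqref{JT}, $\re B_J=\mathrm{diag}(S_{xx},S_{yy})$. So $i(B_J-S'')$ has real diagonal blocks and imaginary off-diagonal blocks, and $\mathrm{diag}(\mathrm{Id},-\mathrm{Id})$ conjugates it to its complex conjugate. Its eigenvalues are therefore positive or come in conjugate pairs, and $\det^{1/2}>0$. By \eqref{gluing}, $\kappa(z)$ has the argument of $(\sigma/\sigma')(z)$.

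By \eqref{parity} and Proposition \ref{glue}(a), the product $\kappa(z)e^{irS(z)}$ does not depend on the lifts of $\theta$ and $\theta'$. Given a loop $\gamma_{z_0,z}$, we may thus take the lifts obtained from those at $z_0$ by following its two halves. Then $\kappa(z)/\kappa(z_0)$ is a positive multiple of $i^{m(z)}$. The sections $e^{ix\cdot\theta}s$ and $e^{iy\cdot\theta'}s'$ are parallel along $\Lambda_x$ and $\Lambda'_y$ respectively, and their ratio is $e^{iS}$. So $e^{i\eta(z)}=e^{i(S(z)-S(z_0))}$.

For every loop, the phase of the term of $z$ in \eqref{sum}, relative to that of $z_0$, is therefore $e^{ir\eta(z)}i^{m(z)}$. We take for $u_r$ the phase of $\lambda_r\kappa(z_0)e^{irS(z_0)}$, or $u_r=1$ if the tori are disjoint.
\end{proof}

\subsection{The geometric meaning of the phase and the index}

We end with two remarks that the proof does not use.

First, the Chern--Simons bundle of $\M^{irr}$ restricts on each action-angle chart to the bundle of Section \ref{sec:bundles}, by the holonomy computations of \cite{JW92} and \cite[Section 7.3.3]{Mar10}. Over a connected set, two isomorphisms of line bundles with connection differ by a constant. Applying this to $X$, or in the exceptional case to the two overlaps with $U''$, shows that $L$ is the Chern--Simons bundle on all of $U\cup U'$.

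Second, suppose that $X$ is connected, and join $z_0$ to $z$ by a path in $X$. As $\mathring P$ and $\mathring Q$ are convex, this path can be pushed into $\Lambda_x$ within $U$, and into $\Lambda'_y$ within $U'$. The two homotopies form a disk whose boundary is a loop $\gamma_{z_0,z}$. For this loop, $\eta(z)$ is the symplectic area of the disk. In a unitary trivialization over the disk, the argument of $\Omega/\Omega'$ is that of the determinant of a basis of $T\Lambda'_y$ minus that of a basis of $T\Lambda_x$. So $m(z)$ is, modulo $4$, the Maslov class of the loop of Lagrangian planes that follows $T\Lambda'_y$ from $z_0$ to $z$ and returns along $J\,T\Lambda_x$. Thus, outside the exceptional case, every term of the formula can be read from a disk in $\M^{irr}$, as was anticipated at the end of \cite{Det14}.

\end{document}
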